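\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Oh}{\mathrm O}
\newcommand{\oh}{\mathrm o}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\Fb}{\overline F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title{The longest gap in interval splitting with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the longest gap after $n$ steps of the interval splitting process of Maillard and Paquette. We find the order of $M_n$ for every choice rule, and give a necessary and sufficient condition for it to be the order that they suggested. If among $k$ uniform points one keeps the point in the longest gap, then $knM_n-\log n$ has a Gumbel limit. If one keeps the point in the shortest gap, $k\ge2$, then $n^{1/k}M_n$ converges to a law which is not of extreme value type, and the location of the longest gap converges a.s.
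\end{abstract}

\maketitle

\section{Introduction}

Finitely many points cut a circle of unit length into intervals of lengths $L_1\ge L_2\ge\cdots$, with partial sums $S_j=L_1+\dots+L_j$. Let $\Phi$ be non-decreasing on $[0,1]$ with $\Phi(0)=0$ and $\Phi(1)=1$. In one step, the $j$th interval is chosen with probability $\Phi(S_j)-\Phi(S_{j-1})$ and is split at a uniform point. Our object is the longest gap
\[M_n\ =\ \max\{L:\ L\text{ is the length of an interval after $n$ steps}\}.\]
The model is the $\Psi$-process of Maillard and Paquette~\cite{MP}, written in terms of $\Phi(v)=1-\Psi(1-v)$. Its main examples come from the power of $k$ choices. One samples $k$ uniform points and keeps the one in the longest interval (the \emph{max-$k$ process}, $\Phi(v)=1-(1-v)^k$) or the one in the shortest (the \emph{min-$k$ process}, $\Phi(v)=v^k$).

Two rules are classical. For $\Phi(v)=v$ the points are i.i.d., and $nM_n-\log n$ has a Gumbel limit~\cite{Levy,Darling}. For Kakutani's rule, which always splits the longest interval, $nM_n\to2$ with Gaussian fluctuations~\cite{Loot,PvZ,DW}. Precise results also exist for fragmentations in which the pieces evolve independently~\cite{KLM,DJPP}. For a general $\Phi$ the intervals interact through their ranks. Under mild conditions the points equidistribute~\cite{Junge,MP2}, and the empirical distribution of the rescaled lengths has a limit~\cite{MP}, whose tail we denote by $\Fb$.

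The size of $M_n$ is posed as an open question in~\cite{MP}. It is suggested there that its order is $\Fb^{-1}(1/n)/n$, and that $M_n\approx\log n/(2n)$ for the max-$2$ process. The best earlier estimates known to us are those of the same paper, and they concern only the power of $n$. If $\Phi(v)\ge cv^\kappa$, then eventually $M_n\le n^{-\alpha}$ for $\alpha<1/(\kappa+1)$, and under further conditions for $\alpha<1/\kappa$. For the min-$2$ process the size is given as $n^{-1/2+\oh(1)}$.

In Section~\ref{S:order} we show that, for every rule and up to absolute constants, $M_n$ has the order of the root $y_n$ of
\[\int_{y}^1\frac{\dd v}{\Phi(v)}\ =\ ny .\]
Section~\ref{S:conj} settles the suggestion of~\cite{MP}. It is correct if and only if this integral satisfies a doubling condition. The condition holds for the max-$k$ and min-$k$ processes, but fails for some rules admitted in~\cite{MP}.

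Limit laws are the subject of Section~\ref{S:limit}. If $\Phi$ is approximately linear at $0$, as for max-$k$, the limit is Gumbel. Here we use the first-gap equation of Asmussen, Ivanovs and R\o nn Nielsen~\cite{AIN}. The min-$k$ process behaves differently. Its tail $\Fb$ is a power~\cite{MP}, which points to a Fr\'echet limit, but we prove that $n^{1/k}M_n$ converges to a law with tail $\exp\{-(1+\oh(1))y^k\}$. The main step is to show that an interval which is much longer than all the others is likely to contain the longest gap for ever after. For this we combine a coupling with a change of measure of small entropy, an idea from the ergodic theory of stochastic PDEs~\cite{Hairer,KS}. The coupling is controlled by power sums of the lengths, as is usual for fragmentations~\cite{Bertoin}, and by a weighted $L^1$ distance related to the one in~\cite{MP}.

Section~\ref{S:general} carries the limit law over to regularly varying $\Phi$, and in particular to every rule which selects one of finitely many uniform points by its rank. Section~\ref{S:loc} shows that the longest gap of the min-$k$ process converges to a single point of the circle, although the points themselves equidistribute.

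\subsubsection*{Preliminaries}
We assume throughout that $\Phi(v)>0$ for $v>0$, since otherwise $M_n$ does not tend to $0$. An interval and its length are denoted by the same letter. Ties a.s.\ occur only among the initial intervals, and the way they are broken does not affect the lengths. For $x>0$ put
\[G(x)=\sum_{L>x}L,\qquad U(x)=\sum_{L>x}\Bigl(\frac{2L}x-1\Bigr),\]
so that $G(x)\le xU(x)\le2G(x)$. Time is shown by a subscript when needed. Let $T(x)$ be the first time at which no interval is longer than $x$, and $T_B(x)$ the first time at which $U(x)\le B$. The summand $2L/x-1$ is the mean number of splits needed to cut $L$ into pieces of length at most $x$, as found by Lootgieter~\cite{Loot} and van Zwet~\cite{vZ}.

In the \emph{continuous time} version, the steps take place at the epochs of a unit Poisson process. The $j$th interval is then split at rate $h(L_j)=\Phi(S_j)-\Phi(S_{j-1})$.

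\begin{Rem}\label{R:auto}
The rate of an interval does not depend on the shorter intervals. Hence the intervals longer than $x$ form a Markov process of their own, with total splitting rate $\Phi(G(x))$.
\end{Rem}

Convergence in distribution is written $\Rightarrow$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Basic calculations}\label{S:basic}

Both $G(x)$ and $U(x)$ are non-increasing in time, and their jumps are small however long the split interval is.

\begin{Lemma}\label{L:jump}
When an interval $L>x$ is split, $G(x)$ decreases by an amount in $[0,2x\wedge L]$ with mean $x^2/L$, and $U(x)$ decreases by an amount in $[0,3]$ with mean~$1$.
\end{Lemma}
\begin{proof}
Each piece is uniform on $(0,L)$, and $G(x)$ loses the pieces of length at most $x$. The mean loss is $2\int_0^xy\,\dd y/L=x^2/L$. The number of intervals longer than $x$ grows on average by $1-2x/L$, so the mean loss of $U(x)$ is $2x/L+1-2x/L=1$. This loss equals $1$, $2y/x$ or $2L/x-1$, according as no piece, one piece $y$, or both pieces have length at most $x$.
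\end{proof}

In continuous time, $U(x)$ therefore decreases at the mean rate $\Phi(G(x))$, and $G(x)$ decreases at the mean rate
\begin{equation}\label{eq:drift}
x^2\sum_{L>x}\frac{h(L)}L\ =\ x\Phi(G(x))-x^2\int_x^\infty\Phi(G(z))\frac{\dd z}{z^2}.
\end{equation}
Deviations from these rates will be bounded by a standard exponential inequality.

\begin{Lemma}\label{L:conc}
Let $X$ be a non-decreasing pure jump process with $X_0=0$, jumps at most $b$ and continuous compensator $A$. For $\epsilon\in(0,1]$ and $y>0$,
\[\PP\bigl(|X_t-A_t|>\epsilon A_t+y\text{ for some }t\bigr)\ \le\ 2\e^{-\epsilon y/b}.\]
\end{Lemma}
\begin{proof}
Since $\e^u\le1+u+u^2$ for $|u|\le1$, both of $\exp\{(\pm\epsilon(X_t-A_t)-\epsilon^2A_t)/b\}$ are supermartingales. Apply the maximal inequality.
\end{proof}

\section{The order of $M_n$}\label{S:order}

For $0<y\le1$ let
\[R(y)=\int_y^1\frac{\dd v}{\Phi(v)},\qquad m(y)=\frac{R(y)}y,\]
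and put $R=m=0$ on $(1,\infty)$. On $(0,1]$ the function $m$ decreases strictly and continuously from $\infty$ to $0$, so $m(y_n)=n$ defines $y_n$. We often use that $m(Ky)\le m(y)/K$ for $K\ge1$.

\begin{Th}\label{T:order}
For every rule $\Phi$, every initial configuration, $n\ge1$ and $K\ge2$:\\
{\rm (i)} $\PP(M_n>Ky_n)\le2^{1-K/10}$;\\
{\rm (ii)} $\PP(M_n\le y_n/K)\le1/K$, provided that no initial interval is shorter than $y_n$.
\end{Th}
\begin{proof}
(i) Fix $x<1$, write $G=G(x)$, $U=U(x)$, and set
\[\Lambda(u)=\int_0^u\frac{\dd s}{\Phi(x\max(s/2,1))},\qquad 0\le u\le 2/x.\]
The integrand is non-increasing, and $G\ge x\max(U/2,1)$ when $U>0$. So a decrease of $U$ by $J$ lowers $\Lambda(U)$ by at least $J/\Phi(G)$. By Lemma~\ref{L:jump}, each step before $T(x)$ lowers $\Lambda(U)$ by at least $1$ in conditional mean. Optional stopping gives
\begin{align}
\EE T(x)&\le\Lambda(2/x)=2/\Phi(x)+2m(x)\le2m(x/2),\label{eq:ET}\\
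\EE T_B(x)&\le(B-3)\,m\bigl((B-3)x/2\bigr),\qquad B\ge5.\label{eq:ETB}
\end{align}
For \eqref{eq:ETB} we used that $U>B-3$ at time $T_B(x)$, unless this time is $0$.

The bound \eqref{eq:ET} holds from any configuration, and $m(x/2)\ge1$. Each block of $\lceil4m(x/2)\rceil\le5m(x/2)$ steps thus reaches $T(x)$ with conditional probability at least $1/2$. Hence $\PP(T(x)>n)\le2^{1-n/(5m(x/2))}$. Now take $x=Ky_n$, for which $m(x/2)\le2n/K$. If $Ky_n\ge1$ there is nothing to prove.

(ii) Let $x=y_n/K$. Then $G_0(x)=1$, so the process $R(G_j(x)+2x)$ starts at $0$. A decrease of $G$ by $J\le2x$ raises it by at most $J/\Phi(G)$, and the mean decrease of $G$ in one step is at most $x\Phi(G)$. Hence $\EE R(G_n(x)+2x)\le nx$. On $\{M_n\le x\}$ this variable equals $R(2x)\ge R(y_n)=ny_n$, and Markov's inequality applies.
\end{proof}

We say that $M_n$ \emph{has order} $z_n$ if both $M_n/z_n$ and $z_n/M_n$ are tight.

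\begin{Cor}
{\rm (i)} $M_n$ has order $y_n$, and $M_n=\Oh(y_n\log\log n)$ a.s.\\
{\rm (ii)} $M_n$ has order $1/n$ if and only if $\int_0^1\dd v/\Phi(v)<\infty$.\\
{\rm (iii)} If $cv^k\le\Phi(v)\le Cv^k$, the order is $\log n/n$ for $k=1$ and $n^{-1/k}$ for $k>1$.
\end{Cor}
\begin{proof}
For the a.s.\ bound, apply the Borel--Cantelli lemma along $n=2^j$, and use that $M_n$ is monotone and $y_{2n}\ge y_n/2$. The rest follows from Theorem~\ref{T:order} and $ny_n=R(y_n)$.
\end{proof}

\section{When does the limiting distribution predict $M_n$?}\label{S:conj}

In this section we make the assumptions of~\cite{MP}: $\Phi$ is continuous and $\Phi(v)\ge cv^\kappa$ for some $\kappa\ge1$. By \cite[Thm.\ 1.1]{MP} (see also the restatement in \cite[Sec.\ 1]{MP2}), the empirical distribution of the lengths, each multiplied by the number of intervals, then a.s.\ converges weakly to a deterministic law with mean $1$ and density $f$. Put
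\[\Fb(s)=\int_s^\infty f(y)\,\dd y,\qquad\Gamma(s)=\int_s^\infty yf(y)\,\dd y.\]
The same theorem gives the equation
\begin{equation}\label{eq:MP}
f(s)=\int_s^\infty\frac{\pi(\dd z)}z,\qquad\text{where }\pi(s,\infty)=\Phi(\Gamma(s)).
\end{equation}
The order suggested in~\cite{MP} is $z_n=n^{-1}\inf\{s:\Fb(s)\le1/n\}$.

\begin{Th}\label{T:conj}
One always has $z_n\le2y_n$. Moreover, $M_n$ has order $z_n$ if and only if
\begin{equation}\label{eq:doubling}
\limsup_{y\downarrow0}R(y/2)/R(y)<\infty.
\end{equation}
\end{Th}
\begin{proof}
Integrating \eqref{eq:MP} gives $sf(s)+\Fb(s)=\Phi(\Gamma(s))$. In particular $-\Gamma'\le\Phi(\Gamma)$. The function $w(s)=\Gamma(s)-s\Fb(s)/2$ satisfies $\Gamma/2\le w\le\Gamma$ and $-w'=\Phi(\Gamma)/2\ge\Phi(w)/2$. As $\Gamma(0)=w(0)=1$, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma(R(y))\ge y,\qquad\Gamma(2R(y))\le2y,\qquad0<y<1.
\end{equation}
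For $s=2R(y_n)=2ny_n$ we get $\Fb(s)\le\Gamma(s)/s\le1/n$, so $z_n\le2y_n$. By Theorem~\ref{T:order}, it remains to show that \eqref{eq:doubling} is equivalent to $\liminf z_n/y_n>0$.

Suppose that $R(y/2)\le AR(y)$ for small $y$. By \eqref{eq:Gamma}, for such $y$,
\[\Fb(R(y))\ \ge\ \frac{\Gamma(R(y))-\Gamma(2R(y/4))}{2R(y/4)}\ \ge\ \frac1{4A^2m(y)}.\]
Take $y=2^jy_n$ with $2^j>4A^2$. The right side then exceeds $1/n$, so for large $n$ we have $nz_n\ge R(2^jy_n)\ge A^{-j}ny_n$.

Conversely, suppose that $z_n\ge by_n$ for large $n$, where $0<b\le1$. Let $y$ be small and $2R(y)\le s\le bR(y/2)/3$. The integer $n=\lceil3s/(by)\rceil$ is large, and $n\le6s/(by)\le m(y/2)$. Hence $y_n\ge y/2$ and $nz_n>s$, which gives $\Fb(s)>1/n\ge by/(6s)$. Integrating over these $s$,
\[\frac{by}6\log\frac{bR(y/2)}{6R(y)}\ \le\ \int_{2R(y)}^\infty\Fb(s)\,\dd s\ \le\ \Gamma(2R(y))\ \le\ 2y.\]
This proves \eqref{eq:doubling}.
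\end{proof}

\begin{Rem}
Condition \eqref{eq:doubling} holds if $\Phi(2v)\le C\Phi(v)$, and so for the max-$k$ and min-$k$ processes. For a counterexample, let $v_j=2^{-2^j}$, $j\ge0$. Put $\Phi=v_j^3$ on $[v_{j+1},3v_j/4]$ and $\Phi(1)=1$, and interpolate linearly. Then $\Phi$ is continuous and $\Phi(v)\ge v^3$. However, $R(v_j)\le v_{j-1}^{-3}$, while $R(v_j/2)\ge v_j^{-2}/4=v_{j-1}^{-4}/4$.
\end{Rem}

\section{Limit laws}\label{S:limit}

\subsection{The linear case}
The next result applies to the max-$k$ process, with $\lambda=k$.

\begin{Th}\label{T:Gumbel}
Let $\Phi$ be continuous, and continuously differentiable near $0$ with $\Phi'(v)=\lambda+\Oh(v^\delta)$ for some $\lambda,\delta>0$. Then $c_\Phi=\lim_{s\to\infty}\e^{\lambda s}f(s)$ exists in $(0,\infty)$, and
\[\PP(\lambda nM_n-\log n\le z)\ \to\ \exp\{-c_\Phi\lambda^{-1}\e^{-z}\},\qquad z\in\mathbb R.\]
\end{Th}

We shall compare the long intervals with the gaps of a Poisson process, for which we need the following estimate.

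\begin{Lemma}\label{L:gap}
Add a Poisson process of rate $r$ to a fixed configuration on the circle. Let $x$, $r$ and the configuration vary in such a way that
\[x\to0,\qquad rx\to\infty,\qquad r\e^{-rx}\to u_0<\infty,\qquad\sum_L(L-x)^+\to H.\]
Then the probability that no gap exceeds $x$ tends to $\e^{-u_0H}$.
\end{Lemma}
\begin{proof}
Let $\phi(L)$ be the probability that the Poisson points cut $[0,L]$ into pieces of length at most $x$, and put $u=r\e^{-rx}$. Then $\phi=1$ on $[0,x]$. Decomposing according to the left endpoint of the first long gap gives
\[1-\phi(L)=\e^{-rx}+u\int_0^{L-x}\phi(s)\,\dd s,\qquad L>x;\]
this is the homogeneous case of \cite[Prop.\ 2.1]{AIN}. So $\phi'(L)=-u\phi(L-x)$ for a.e.\ $L>x$, and $0\le\phi(L-x)-\phi(L)\le\e^{-rx}+ux$. It follows that
\[\bigl|\phi(L)\e^{u(L-x)}-1\bigr|\ \le\ \e^{-rx}+u\e^u(\e^{-rx}+ux)L,\qquad x<L\le1.\]
At most $1/x$ intervals are longer than $x$, and $\e^{-rx}/x=u/(rx)\to0$. The sum of these errors therefore tends to $0$, and $\prod_L\phi(L)\to\e^{-u_0H}$.
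\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Gumbel}]
We have $\Phi(v)\ge\lambda_0v$ for some $\lambda_0>0$, so Section~\ref{S:conj} applies. By \eqref{eq:Gamma}, $\Gamma$ is positive and decays exponentially. By \eqref{eq:MP}, $f'=-\Phi'(\Gamma)f$ for large $s$. This gives the existence of $c_\Phi$, which for max-$k$ is already in~\cite{MP}, and also
\begin{equation}\label{eq:H}
H(s):=\int_s^\infty(y-s)f(y)\,\dd y\ \sim\ c_\Phi\lambda^{-2}\e^{-\lambda s}.
\end{equation}

We work in continuous time and put $x=(\log t+z)/(\lambda t)$. Fix a large integer $s$. Since $\sum(L-x)^+=1-\sum(L\wedge x)$, the convergence of the empirical distribution shows that at time $s/x$ we have $\sum(L-x)^+\to H(s)$ a.s.\ as $t\to\infty$.

The mean rate of decrease of $U(x)$ is at least $\lambda_0xU(x)/2$, so $\EE G_{j/x}(x)\le2\e^{-\lambda_0j/2}$. By Markov's inequality, the event
\[E=\bigl\{G_{j/x}(x)\le\e^{-\lambda_0j/4}\text{ for all integers }j\ge s\bigr\}\]
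has probability at least $1-C\e^{-\lambda_0s/4}$. For $L>x$, the ratio $h(L)/L$ is an average of $\Phi'$ over a part of $[0,G(x)]$. On $E$ it therefore lies, at any time $t'\ge s/x$, within $\epsilon(t')=C\e^{-\delta\lambda_0xt'/4}$ of $\lambda$.

After time $s/x$, construct the process from an independent unit Poisson process of triples (location, time, positive mark). A point falling in an interval $L$ is accepted if its mark is at most $h(L)/L$. Let $\Pi_\pm$ consist of the locations of the points with time $t'\in(s/x,t]$ and mark at most $\lambda\pm\epsilon(t')$. These are Poisson processes whose rates satisfy
\[r_\pm x=\log t+z-\lambda s\pm\eta_s+\oh(1),\qquad t\to\infty,\]
where $\eta_s\to0$ as $s\to\infty$. Hence $r_\pm\e^{-r_\pm x}\to\lambda\e^{-z+\lambda s\mp\eta_s}$.

Consider, on $E$, an open arc longer than $x$ which is empty at time $s/x$. If it contains no point of $\Pi_+$, then it is empty at time $t$, since the first point accepted in it would belong to $\Pi_+$. If it is empty at time $t$, then it contains no point of $\Pi_-$, since such a point would have been accepted. By Lemma~\ref{L:gap}, all limit points of $\PP(M_t\le x)$ thus lie, up to an error $C\e^{-\lambda_0s/4}$, between the two numbers
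\[\exp\{-\lambda\e^{-z\pm\eta_s}\e^{\lambda s}H(s)\}.\]
Letting $s\to\infty$ and using \eqref{eq:H} proves the claim in continuous time. With probability tending to $1$, the $n$th step occurs between the times $n\pm n^{2/3}$. The claim for $M_n$ follows by monotonicity.
\end{proof}

\subsection{The power case}\label{S:power}
Let $k>1$ be real. It is convenient to allow any total length. By a \emph{$k$-process} we mean a finite collection $\xi_t$ of intervals in which the $j$th longest is split at rate $S_j^k-S_{j-1}^k$. Total length $1$ gives the min-$k$ process in continuous time. If $\xi_t$ is a $k$-process, then so is $b\,\xi_{b^kt}$ for $b>0$; we call this \emph{scaling}. Put
\[k_*=1+1/\sqrt2\ <\ 2.\]

\begin{Th}\label{T:power}
For $k>k_*$ there is a random variable $\Theta_k>0$, with a continuous distribution function, such that $tM_t^k\Rightarrow\Theta_k$ as $t\to\infty$ for every $k$-process. The convergence is uniform over initial configurations with $M_0\ge1$. Moreover,
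\[\log\PP(\Theta_k>s)\sim-s,\qquad s\to\infty.\]
\end{Th}

Section~\ref{S:basic} and the proof of Theorem~\ref{T:order}(i) apply to $k$-processes, with $\Lambda(\infty)<\infty$ in place of $\Lambda(2/x)$. Uniformly over all initial configurations and $B\ge5$, they give
\begin{equation}\label{eq:apriori}
\EE T(x)\le Cx^{-k},\qquad\EE T_B(x)\le CB^{1-k}x^{-k},\qquad\PP(tM_t^k>s)\le2\e^{-cs}.
\end{equation}
In particular $\EE M_t^k\le C/t$. Two further facts are needed. The first says that a dominant interval makes the process forget all the others. It is proved in Section~\ref{S:coupling}.

\begin{Prop}\label{P:dust}
Let $k>k_*$ and $\delta>0$. There is $\epsilon>0$ such that the following holds for any $k$-process started from one interval of length $1$ and finitely many intervals of length at most $\epsilon$.\\
{\rm (i)} The law of $(M_t)_{t\ge0}$ is within $\delta$, in total variation, of its law when the process starts from the unit interval alone.\\
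{\rm (ii)} With probability at least $1-\delta$, the longest interval is at all times a part of the initial unit interval.
\end{Prop}

The second says that dominant intervals do appear. For $\epsilon\in(0,1)$, call a configuration \emph{$\epsilon$-isolated at level $y$} if its longest interval has length in $(y,(1+\epsilon)y]$ and all others have length at most $\epsilon y$.

\begin{Lemma}\label{L:iso}
There is $c_\epsilon>0$ such that every $k$-process with $M_0>y$ becomes $\epsilon$-isolated at level $y$ with probability at least $c_\epsilon$.
\end{Lemma}
\begin{proof}
By scaling, take $y=1$. Wait until $G(1)\le3$. The jumps of $G(1)$ are at most $2$, so the longest interval $L$ then lies in $(1,3]$. It is split at the constant rate $L^k\le3^k$. Until that happens, the other intervals longer than $\epsilon$, of total length $V$ say, are split at total rate $(L+V)^k-L^k\ge V^k$. By the proof of \eqref{eq:apriori}, there is $s=C\epsilon^{-k}$ such that, with probability at least $\e^{-3^ks}/2$, they disappear within time $s$ while $L$ survives.

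Each later split of the long interval cuts off a piece of length in $(\epsilon/2,\epsilon]$ with probability at least $\epsilon/6$. At most $\lceil4/\epsilon\rceil$ such splits in a row bring its length into $(1,1+\epsilon]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:power}]
Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$, and put $\alpha(t)=\EE\varphi(tM_t^k)$ for the process started from one unit interval. The longest interval is split at rate $M_t^k$, so for $t'>t$
\begin{equation}\label{eq:alpha}
|\alpha(t')-\alpha(t)|\ \le\ 3(t'-t)\EE M_t^k\ \le\ C(t'/t-1).
\end{equation}
Given $\delta\in(0,1)$, take $\epsilon\le\delta$ as in Proposition~\ref{P:dust}. Suppose that a $k$-process is $\epsilon$-isolated at level $y$ at a stopping time $\sigma$. We claim that
\begin{equation}\label{eq:forget}
\bigl|\EE[\varphi(tM_t^k)\mid\mathcal F_\sigma]-\alpha(ty^k)\bigr|\ \le\ C\delta+C\sigma/t.
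\end{equation}
This is trivial if $\sigma>t/2$. Otherwise, replacing $tM_t^k$ by $(t-\sigma)M_t^k$ costs at most $C\sigma/t$. By scaling and Proposition~\ref{P:dust}, the conditional mean is then within $2\delta$ of $\alpha((t-\sigma)M_\sigma^k)$, and \eqref{eq:alpha} gives the claim.

Now take two independent $k$-processes $\xi,\widetilde\xi$, each with initial longest interval at least $1$. For $j\ge1$, the longest interval at time $T(4^{1-j})$ exceeds $4^{-j}$, and isolation at level $4^{-j}$ can occur only between $T(4^{1-j})$ and $T(4^{-j})$. Let $N$ be the first $j$ such that both processes become $\epsilon$-isolated at level $4^{-j}$. Lemma~\ref{L:iso} gives $\PP(N>j)\le(1-c_\epsilon^2)^j$. The event $\{N=j\}$ is determined by the two paths up to their respective first times of isolation at this level. So \eqref{eq:forget} applies to both processes, and with \eqref{eq:apriori} we obtain, for every $j$,
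\[\bigl|\EE\varphi(tM_t^k)-\EE\varphi(t\widetilde M_t^k)\bigr|\ \le\ 2(1-c_\epsilon^2)^j+C\delta+C4^{kj}/t.\]
Hence the left side tends to $0$ as $t\to\infty$, uniformly in the initial configurations. For single intervals of lengths $1$ and $L\ge1$ it equals $|\alpha(t)-\alpha(L^kt)|$. Thus $\alpha(t)$ converges. Tightness follows from \eqref{eq:apriori}, so we have the uniform convergence to some $\Theta_k$. Scaling covers the case $M_0<1$.

Since $\{T(1)\le s\}=\{sM_s^k\le s\}$, another use of scaling shows that
\begin{equation}\label{eq:T1}
T(1)\Rightarrow\Theta_k\quad\text{along any sequence of configurations with }M_0\to\infty.
\end{equation}
The split at time $T(1)$ is that of a longest interval of length at most $2$, which has rate at most $2^k$. So when $M_0>1$, the distribution function of $T(1)$ is $2^k$-Lipschitz and vanishes at $0$. The same then holds for $\Theta_k$.

For the tail, Lemma~\ref{L:iso} gives $\PP(T(1)>s)\ge c_\epsilon\exp\{-(1+\epsilon)^ks\}$ for every $\epsilon$ when $M_0>1$. It remains to bound $\EE\e^{\lambda T(1)}$ uniformly in the initial configuration, for each $\lambda\in(0,1)$. By \eqref{eq:apriori}, choose $B$ with $\EE T_B(1)\le1/2$ from every configuration. The Markov property gives $\EE T_B(1)^j\le j!\,2^{-j}$, so $\EE\e^{T_B(1)}\le2$. Let $\nu$ be the number of splits of intervals longer than $1$ after time $T_B(1)$. Given the sequence of these splits, the waiting times are independent exponentials with rates at least $1$. It therefore suffices to bound $\EE(1-\lambda)^{-\nu}$ uniformly over configurations with $G(1)\le B$. Each generation of descendants then contains fewer than $B$ intervals longer than $1$. A product of $j$ independent uniform variables exceeds $1/B$ with probability at most $(\log B)^j/j!$. Hence $\PP(\nu>Bj)\le B(2\log B)^j/j!$, and all exponential moments of $\nu$ are bounded.
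\end{proof}

\subsection{A dominant interval}\label{S:coupling}
To prove Proposition~\ref{P:dust} we first describe the intervals whose lengths are well between $1/t$ and $t^{-1/k}$. Put
\[a=\frac1{k-1},\qquad\rho=a+2,\qquad g_t(x)=\Bigl(\frac\rho{ktx}\Bigr)^a.\]
Then $ka=a+1$ and $kxg_t(x)^{k-1}=\rho/t$.

\begin{Lemma}\label{L:profile}
Let $k>1$. There is $C_0=C_0(k)$ such that for all $\theta>0$ and $1/k<\gamma<\gamma'<1$, the following hold with probability tending to $1$ as $t_0\to\infty$, uniformly over $k$-processes with $M_0=1$:\\
{\rm (i)} $G_t(x)\le C_0g_t(x)$ for all $t\ge t_0$ and $0<x\le t^{-\gamma}$;\\
{\rm (ii)} $|G_t(x)/g_t(x)-1|\le\theta$ for all $t\ge t_0$ and $t^{-\gamma'}\le x\le t^{-\gamma}$.
\end{Lemma}
\begin{proof}
Call events indexed by $(t,x)$ \emph{negligible} if their probabilities are at most $C\exp\{-cg_t(x)/x\}$. Now $g_t(x)/x$ is a multiple of $(tx^k)^{-a}$. So the sum of these bounds over a geometric grid in $\{t\ge t_0,\,x\le t^{-\gamma}\}$ tends to $0$ as $t_0\to\infty$. Since $G_t(x)$ is monotone in both variables, a bound for $Q_t(x)=G_t(x)/g_t(x)$ on a grid of ratio $r$ extends to the points in between, at the cost of a factor $r^{2a}$.

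(i) The process $V=xU(x)$ has jumps at most $3x$ and decreases at mean rate at least $x(V/2)^k$. Start at a stopping time at which $V\le2v$. If $V>v$ after a further time $2^{k+2}v^{1-k}/x$, then the decrease is less than $v$ while its compensator is at least $4v$. By Lemma~\ref{L:conc} with $\epsilon=1/2$ and $y=v$, this has probability at most $2\e^{-v/(6x)}$. Apply this to $v=2^iv_0$, $i\ge0$. The times add up to $t$ when $v_0$ is a suitable multiple of $g_t(x)$. So $\{G_t(x)>v_0\}$ is negligible.

(ii) Call $B$ an \emph{upper bound} if, for all $\gamma,\gamma'$ as in the statement, $Q\le B$ throughout the region in (ii) with probability tending uniformly to $1$. Define \emph{lower bounds} in the same way. Let $B^*$ be the infimum of the upper bounds and $B_*$ the supremum of the lower bounds. We must show that $B^*\le1\le B_*$. By (i), $B^*<\infty$.

To see that $B_*>0$, let $v=bg_t(x)$, with $b$ so small that $tx(4v)^k\le v/2$. In the region considered, $v$ and $x/v$ are small when $t_0$ is large, and $G_0(x)\ge1$. So $G(x)>3v$ at the first time that $G(x)\le4v$. If $G_t(x)\le v$, the subsequent decrease exceeds $2v$, while by \eqref{eq:drift} its compensator is at most $v/2$. This event is negligible.

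Suppose that $B^*>1$. Let $B'<B^*<B$, $K>1$ and $t'=(1+\eta)t$. Consider the event that $Q\le B$ on $[t,t']\times[x,Kx]$ and $Q_{t'}(x)\ge B'$. On this event the decrease of $G(x)$ during $[t,t']$ is at most $d_0g_t(x)$, and by \eqref{eq:drift} its compensator is at least $d_1g_t(x)$, where
\[d_0=B-B'(1+\eta)^{-a},\qquad d_1=\frac{\eta\rho}k\Bigl[B'^k(1+\eta)^{-a-1}-B^k\bigl(\rho^{-1}+K^{-\rho}\bigr)\Bigr].\]
Here $G(z)$ was bounded by $G(Kx)$ for $z>Kx$. For $B=B'=B^*$ and $K=\infty$, we have $d_0/\eta\to aB^*$ and $d_1/\eta\to a(B^*)^k$ as $\eta\to0$. We can therefore fix $\eta$, and then $B,B',K$, so that $d_1>d_0$. The event is then negligible by Lemma~\ref{L:conc}. For large $t_0$ the rectangles lie in a larger region of the same form, where $Q\le B$ with probability tending to $1$. A fine grid now yields an upper bound below $B^*$, a contradiction.

Suppose that $B_*<1$, and let $0<B<B_*<B'$. Consider the event that $Q\ge B$ on the rectangle and $Q_{t'}(x)\le B'$. At the first time in $[t,t']$ when $G(x)\le B'g_t(x)$, we have $G(x)\ge Bg_t(x)$, provided that $t_0$ is large. From then until $t'$ the decrease is at least $d_0g_t(x)$, and its compensator is at most $d_2g_t(x)$, where
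\[d_2=\frac{\eta\rho}k\Bigl[B'^k-B^k(1+\eta)^{-a-1}\rho^{-1}\bigl(1-K^{-\rho}\bigr)\Bigr].\]
Since $aB_*^k<aB_*$, the constants can be fixed so that $d_2<d_0$. This gives a contradiction as before.
\end{proof}

Thus intervals of intermediate length are split at a rate close to $\rho/t$. We shall see that for $k>k_*$ this destroys the discrepancies between two processes before they reach the longest intervals.

\begin{proof}[Proof of Proposition~\ref{P:dust}]
\emph{Step 1: exponents.} The function $p\mapsto\rho p/(p+2)-(p+1)/k$ vanishes at $p=a$. Its derivative there is $2/\rho-1/k$, which is positive exactly when $k>k_*$. So we can fix $p>a$ and $q\in(0,p)$ with $\rho q/(q+2)>(p+1)/k$. Since $(p+1)/k=a+(p-a)/k$, we can then choose successively $1>\gamma_0>\gamma_1>\gamma_2>1/k$ such that
\begin{gather}
\gamma_1(p+1)<\frac{\rho q}{q+2},\qquad\gamma_1(p+1)\le a+\gamma_0(p-a),\label{eq:exp1}\\
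(2p+2)(\gamma_1-\gamma_2)<(a+1)(\gamma_1-1/k).\label{eq:exp2}
\end{gather}
Put $x_i=t^{-\gamma_i}$, so that $x_0<x_1<x_2$ for $t>1$. Below we choose $\theta\in(0,1/2)$ small and $K>1$ large, then $t_0$ large, and finally $\epsilon\le t_0^{-\gamma_0}$ small. The constants $C$, and those in $\Oh(\cdot)$, depend only on $k$ and the exponents. We mostly omit $t$ from the notation.

\smallskip
\emph{Step 2: the coupling.} Let $\xi$ start from the unit interval alone, and $\widetilde\xi$ from the configuration in the statement. A tilde marks quantities belonging to $\widetilde\xi$. Up to time $t_0$, let the intervals longer than $\epsilon$ evolve identically in the two processes, as Remark~\ref{R:auto} allows. Let $E_0$ be the event that $\xi_{t_0}$ has no interval of length at most $\epsilon$. For fixed $t_0$, $\PP(E_0)\to1$ as $\epsilon\to0$. On $E_0$, declare the intervals of $\xi_{t_0}$ \emph{common} and the remaining intervals of $\widetilde\xi_{t_0}$ \emph{unmatched}.

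A common interval may later be split \emph{jointly}, that is, at the same point in both processes. Its pieces are then common. It may also be split in one process only. The two pieces, and the unsplit interval in the other process, then become unmatched. Pieces of unmatched intervals are unmatched. Let $\cU$ be the collection of unmatched intervals of both processes, and put
\[Z=\sum_{L\in\cU}L^{p+1}.\]
Off $E_0$ put $\tau=t_0$. On $E_0$, let $\tau$ be the infimum of the times $t\ge t_0$ at which one of the following fails:
\begin{gather}
G,\widetilde G\le C_0g\ \text{ on }(0,x_0],\qquad|G-g|,\,|\widetilde G-g|\le\theta g\ \text{ on }[x_0,x_2],\label{eq:good}\\
Z<x_2^{p+1}.\label{eq:Zsmall}
\end{gather}

We define two laws $\PP_1,\PP_2$ for the pair. During $[t_0,\tau)$ the rates are as follows.
\begin{itemize}
\item An unmatched interval is split at the rate it has in its own process, which we denote by $h^\circ(L)$.
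\item A common interval $L\le x_1$ is split jointly at rate $h(L)\wedge\widetilde h(L)$. At rate $|\widetilde h(L)-h(L)|$ it is split only in the process where its rate is larger.
\item A common interval $L>x_1$ is split only jointly, at rate $h(L)$ under $\PP_1$ and at rate $\widetilde h(L)$ under $\PP_2$.
\end{itemize}
After $\tau$, the two processes run independently with their own rates. Then $\xi$ is a $k$-process under $\PP_1$, and $\widetilde\xi$ is a $k$-process under $\PP_2$.

On $\{\tau=\infty\}$, for $t\ge t_0$ all unmatched intervals are shorter than $x_2$, while $G(x_2)>0$. So on this event the two processes have the same longest interval at all times $t\ge0$, and it is a part of the unit interval. It is therefore enough to make both $\PP_1(\tau<\infty)$ and the total variation distance $\|\PP_1-\PP_2\|$ small.

\smallskip
\emph{Step 3: the rates.} In Steps 3 and 4, let $t_0\le t<\tau$. Put $\Delta=\widetilde G-G$ and $D(x)=\sum_{L\in\cU,\,L>x}L$. Then
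\begin{equation}\label{eq:Delta}
\Delta(x)=\sum_{L\in\cU}\pm L\,\ind{x<L},\qquad|\Delta|\le D,\qquad\int_0^\infty D(x)x^{p-1}\dd x=\frac Zp,
\end{equation}
where the sign is $+$ for the intervals of $\widetilde\xi$. In either process, \eqref{eq:good} and \eqref{eq:exp1} give
\begin{equation}\label{eq:short}
\sum_{L\le x_0}\bigl(1+th(L)\bigr)L^{p+1}\le C\int_0^{x_0}\bigl(gx^{p-1}+tg^kx^p\bigr)\dd x\le Ct^{-a}x_0^{p-a}\le Cx_1^{p+1}.
\end{equation}
For $x_0<L\le x_2$, the bounds $kLG(L)^{k-1}\le h(L)\le kLG(L-)^{k-1}$ show that, again in either process,
\begin{equation}\label{eq:rate}
h(L)=\frac\rho t\bigl(1+\Oh(\theta)\bigr).
\end{equation}
If such an $L$ is common, then it is not tied with any other interval, and
\begin{equation}\label{eq:ratediff}
\widetilde h(L)-h(L)=k(k-1)\int_0^L\!\!\int_{G(L)}^{\widetilde G(L)}(u+v)^{k-2}\dd v\,\dd u=\frac\rho t\,\frac{\Delta(L)}{ag(L)}\bigl(1+\Oh(\theta)\bigr),
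\end{equation}
because $|u+v-g(L)|\le\theta g(L)$ in the integral.

We also need to replace sums by integrals. With $Q=G/g$ we have $-\dd G/(ag)=Q\,\dd z/z-\dd(Q-1)/a$. Let $F$ vanish outside $(x_0,x_1]$ and have total variation $\mathrm{Var}\,F$ on $(0,\infty)$. Integration by parts gives
\begin{equation}\label{eq:sumint}
\Bigl|\sum_{L\in\xi}\frac{LF(L)}{ag(L)}-\int F(z)\frac{\dd z}z\Bigr|\ \le\ C\theta\Bigl(\mathrm{Var}\,F+\int|F(z)|\frac{\dd z}z\Bigr).
\end{equation}
Let $\chi$ be the indicator of $(x_0,x_1]$, and put $r(L)=\rho\chi(L)\Delta(L)/(tag(L))$. By \eqref{eq:Delta}, the functions $\chi|\Delta|z^p$ and $\chi\Delta z^{-2}\ind{z>x}$ of $z$ have total variation at most $CZ$ and $CD(x)/x^2$, respectively. Applying \eqref{eq:sumint} to them, we get
\begin{align}
\sum_{L\in\xi}|r(L)|L^{p+1}&=\frac\rho t\int_{x_0}^{x_1}|\Delta(z)|z^{p-1}\dd z+\Oh(\theta Z/t),\label{eq:r1}\\
x^2\sum_{L\in\xi,\,L>x}\frac{r(L)}L&=\frac\rho t\,x^2\int_x^\infty\chi(z)\Delta(z)\frac{\dd z}{z^3}+\Oh(\theta D(x)/t).\label{eq:r2}
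\end{align}

Finally, put $d(L)=\widetilde h(L)-h(L)$ for common $L\le x_1$, and $d(L)=0$ for all other $L\in\xi$. With $\cE=(\theta Z+x_1^{p+1})/t$, we have
\begin{equation}\label{eq:errors}
\sum_{L\in\cU}\Bigl|h^\circ(L)-\frac\rho t\Bigr|L^{p+1}+\sum_{L\in\xi}|d(L)-r(L)|L^{p+1}\ \le\ C\cE.
\end{equation}
Indeed, the terms with $L\le x_0$ are covered by \eqref{eq:short}, and the rest of the first sum by \eqref{eq:rate}. In the rest of the second sum, use \eqref{eq:ratediff} and \eqref{eq:r1} for common $L$, and $|r(L)|\le C\theta/t$ for unmatched $L$.

\smallskip
\emph{Step 4: decay of the discrepancies.} Write $\cD$ for the drift, that is, the conditional mean rate of change. Joint splits change neither $\Delta$ nor $Z$. By Lemma~\ref{L:jump},
\[\cD\Delta(x)=-x^2\sum_{L\in\cU,\,L>x}\pm\frac{h^\circ(L)}L-x^2\sum_{L\in\xi,\,L>x}\frac{d(L)}L.\]
Replace $h^\circ$ by $\rho/t$ and $d$ by $r$. A change of size $b$ in the rate of $L$ changes this function by $bL^{p+1}/(p+2)$ in the norm of $L^1(x^{p-1}\dd x)$, so \eqref{eq:errors} bounds the total error. By \eqref{eq:Delta},
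\[\sum_{L\in\cU,\,L>x}\pm\frac1L=\frac{\Delta(x)}{x^2}-2\int_x^\infty\Delta(z)\frac{\dd z}{z^3}.\]
Together with \eqref{eq:r2} this yields
\begin{equation}\label{eq:lin}
\cD\Delta(x)=\frac\rho t\Bigl[-\Delta(x)+x^2\int_x^\infty\bigl(2-\chi(z)\bigr)\Delta(z)\frac{\dd z}{z^3}\Bigr]+\zeta(x),
\end{equation}
where $\int|\zeta(x)|x^{p-1}\dd x\le C\cE$. Note that $0\le2-\chi\le2$. So, to leading order, the creation of unmatched intervals does not slow the decay of $\Delta$.

To use this, put
\[w(x)=x^{q-1}(x\wedge x_1)^{p-q},\qquad\sigma(x)=Kx\ind{x\le Kx_1},\qquad\psi_x(y)=\sqrt{y^2+\sigma(x)^2},\]
and define the smoothed distance
\[Y=\int_0^\infty\psi_x(\Delta(x))\,w(x)\,\dd x.\]
Both $w$ and $\sigma$ are non-increasing in $t$, so $Y$ does not increase between splits. We have $|\psi_x'|\le1$ and $y\psi_x'(y)\ge\psi_x(y)-\sigma(x)$, with the convention $\psi_x'(0)=0$. Moreover,
\[w(x)\le x^{p-1},\qquad z^{-3}\int_0^zx^2w(x)\,\dd x\le\frac{w(z)}{q+2},\qquad\int\sigma w\,\dd x\le K^{p+2}x_1^{p+1}.\]
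Hence \eqref{eq:lin} and Fubini's theorem give
\begin{equation}\label{eq:firstorder}
\int\psi_x'(\Delta(x))\,\cD\Delta(x)\,w(x)\,\dd x\ \le\ \frac\rho t\Bigl[-\frac q{q+2}Y+K^{p+2}x_1^{p+1}\Bigr]+C\cE.
\end{equation}

To bound $\cD Y$ we must add the remainders $\psi_x(\Delta+J)-\psi_x(\Delta)-\psi_x'(\Delta)J$, where $J=J(x)$ is a jump of $\Delta(x)$. When $L$ is split in one process, $|J(x)|\le(2x\wedge L)\ind{x<L}$. For $x\le Kx_1$ the remainder is at most $J^2/(2\sigma)\le|J|/K$. For $x>Kx_1$ it is at most $2|J|$, and there $w(x)\le K^{q-p}x^{p-1}$. So the integrated remainder is at most $\eta L^{p+1}/p$, where $\eta=K^{-1}+2K^{q-p}$. By \eqref{eq:r1} and \eqref{eq:errors},
\begin{equation}\label{eq:creation}
\sum_{L\in\cU}h^\circ(L)L^{p+1}=\frac\rho tZ+\Oh(\cE),\qquad\sum_{L\in\xi}|d(L)|L^{p+1}\le\frac\rho t\min\Bigl(Y,\frac Zp\Bigr)+C\cE.
\end{equation}
Adding the remainders to \eqref{eq:firstorder}, we obtain
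\[t\,\cD Y\ \le\ -\frac{\rho q}{q+2}Y+C(\theta+\eta)Z+CK^{p+2}x_1^{p+1}.\]

A split of an unmatched $L$ lowers $Z$ by $pL^{p+1}/(p+2)$ on average. A split of a common $L$ in one process only raises $Z$ by at most $2L^{p+1}$. So \eqref{eq:creation} also gives
\[t\,\cD Z\ \le\ -\frac{\rho p}{p+2}Z+2\rho Y+C\theta Z+Cx_1^{p+1}.\]
Let $\beta=\gamma_2(p+1)$ and $\kappa=\rho q/(q+2)-\beta$, which is positive by \eqref{eq:exp1}. Put $W=Z+2\rho Y/\kappa$. We now fix $\theta$ small and $K$ large. Adding the last two inequalities then gives
\begin{equation}\label{eq:W}
t\,\cD W\ \le\ -\beta W+C'x_1^{p+1},
\end{equation}
where $C'$ does not depend on $t_0$, $\epsilon$ or the initial configuration.

Let $E_1$ be the event that $E_0$ occurs and \eqref{eq:good} holds at time $t_0$. On $E_1$, all unmatched intervals at time $t_0$ have length at most $\epsilon\le x_0$. So $W\le C'x_1^{p+1}$ at that time, by \eqref{eq:short} and after enlarging $C'$. By \eqref{eq:W}, the non-negative process
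\[t^\beta W_t+C'\int_t^\infty s^{\beta-1-\gamma_1(p+1)}\dd s,\qquad t\ge t_0,\]
stopped at $\tau$, is a supermartingale. It is at least $1$ when \eqref{eq:Zsmall} fails. Therefore
\begin{equation}\label{eq:Zfail}
\PP_1\bigl(E_1,\ \tau<\infty,\ \eqref{eq:Zsmall}\text{ fails at }\tau\bigr)\ \le\ C''t_0^{-(\gamma_1-\gamma_2)(p+1)}.
\end{equation}

\smallskip
\emph{Step 5: the change of measure.} The laws $\PP_1,\PP_2$ differ only in the rates of the common intervals $L>x_1$ before $\tau$. If $L\ge x_2$, these rates agree. If $x_1<L<x_2$, then $|\Delta(L)|\le Z/L^p\le x_2^{p+1}/L^p$. Also $L^pg(L)$ increases with $L$, and there are at most $2g(x_1)/x_1$ such intervals. By \eqref{eq:rate} and \eqref{eq:ratediff},
\[\sum_{\substack{L>x_1\\ \text{common}}}\frac{(h(L)-\widetilde h(L))^2}{\widetilde h(L)}\ \le\ \frac Ct\,\frac{g(x_1)}{x_1}\Bigl(\frac{x_2^{p+1}}{x_1^pg(x_1)}\Bigr)^2=\frac Ct\Bigl(\frac{x_2}{x_1}\Bigr)^{2p+2}\frac{x_1}{g(x_1)}.\]
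Here $x_1/g(x_1)$ is a multiple of $t^{-(a+1)(\gamma_1-1/k)}$. By \eqref{eq:exp2}, the sum is at most $Ct^{-1-c}$. Girsanov's formula for jump processes now bounds the relative entropy of $\PP_1$ with respect to $\PP_2$ by
\[\EE_1\int_{t_0}^\tau\sum_{\substack{L>x_1\\ \text{common}}}\bigl(h\log(h/\widetilde h)-h+\widetilde h\bigr)(L)\,\dd t\ \le\ Ct_0^{-c},\]
where we used $h\log(h/\widetilde h)-h+\widetilde h\le(h-\widetilde h)^2/\widetilde h$. Pinsker's inequality gives $\|\PP_1-\PP_2\|\le Ct_0^{-c/2}$.

Apply Lemma~\ref{L:profile} to $\xi$ under $\PP_1$ and to $\widetilde\xi$ under $\PP_2$. By the last bound, the $\PP_1$-probability that \eqref{eq:good} holds for all $t\ge t_0$ tends to $1$ as $t_0\to\infty$, uniformly in $\epsilon$ and in the initial configuration. If this event and $E_0$ occur and $\tau<\infty$, then \eqref{eq:Zsmall} fails at $\tau$ by right-continuity, and \eqref{eq:Zfail} applies. So $\PP_1(\tau<\infty)$ and $\|\PP_1-\PP_2\|$ are both as small as we wish when $t_0$ is large and then $\epsilon$ is small.
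\end{proof}

\begin{Rem}
The restriction $k>k_*$ enters only in Step~1, and it is met by all integers $k\ge2$. For real $k\in(1,k_*]$ we have proved that $M_n$ has order $n^{-1/k}$, but not that it has a limit law. We also have no closed formula for the law of $\Theta_k$. Its tail shows that $\Theta_k^{1/k}$ belongs to none of the three extreme value types.
\end{Rem}

\section{Extension to general choice rules}\label{S:general}

We return to the circle and to discrete time. Because Theorem~\ref{T:power} is uniform in the initial configuration, only the index of $\Phi$ at $0$ matters, and no smoothness is needed.

\begin{Th}\label{T:general}
Let $\Phi$ be regularly varying at $0$ with index $k>k_*$, and let $b_n\to0$ satisfy $n\Phi(b_n)\to1$. Then $M_n/b_n\Rightarrow\Theta_k^{1/k}$.
\end{Th}
\begin{proof}
We have $\{M_n\le x\}=\{T(x)\le n\}$ and $n\Phi(ub_n)\to u^k$. It is therefore enough to show that $\Phi(x)T(x)\Rightarrow\Theta_k$ as $x\to0$. Karamata's theorem~\cite{BGT} gives $m(x)\sim1/((k-1)\Phi(x))$.

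Fix $\delta>0$. By \eqref{eq:T1} and the continuity of the limit, there is $A$ such that for every $k$-process with $M_0\ge A$, the distribution functions of $T(1)$ and $\Theta_k$ differ by at most $\delta$. Let $n_1=\lfloor\eta/\Phi(x)\rfloor$, so that $y_{n_1}/x\to((k-1)\eta)^{-1/k}$. Choose first $\eta<\delta$ small, using Theorem~\ref{T:order}(ii), and then $B$ large, using \eqref{eq:ETB}, so that for small $x$
\[\PP\bigl(M_{n_1}\ge Ax,\ G_{n_1}(x)\le Bx\bigr)\ \ge\ 1-\delta.\]

On this event, continue after step $n_1$ in continuous time. Since $\Phi(x)T(x)$ is tight by \eqref{eq:ET}, this changes it only by a term tending to $0$ in probability. Divide lengths by $x$, multiply time by $\Phi(x)$, and keep only the intervals now longer than $1$. There are never more than $B$ of them, and their rates are $(\Phi(xS_j)-\Phi(xS_{j-1}))/\Phi(x)$. As $x\to0$, $\Phi(xS)/\Phi(x)\to S^k$ uniformly for $S\in\{0\}\cup[1,B]$. On any bounded time interval these intervals can thus be coupled to agree with those of a $k$-process, with probability tending to $1$. Hence for $s>\delta$
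\[\limsup_{x\to0}\bigl|\PP(\Phi(x)T(x)\le s)-\PP(\Theta_k\le s-\eta)\bigr|\ \le\ 2\delta.\]
Letting $\delta\to0$ completes the proof.
\end{proof}

Together with Theorem~\ref{T:Gumbel}, this covers all rules which select a candidate by its rank.

\begin{Cor}
In each step sample $d$ uniform points, order them by decreasing length of the interval containing them, and keep the $r$th.\\
{\rm (i)} If $r=1$, then $dnM_n-\log(c_\Phi n/d)$ converges to the standard Gumbel law.\\
{\rm (ii)} If $2\le r\le d$, then $\binom dr nM_n^r\Rightarrow\Theta_r$.\\
In particular, $nM_n^k\Rightarrow\Theta_k$ for the min-$k$ process, $k\ge2$.
\end{Cor}
\begin{proof}
Here $\Phi(v)=\PP(\mathrm{Bin}(d,v)\ge r)$, a polynomial with lowest term $\binom drv^r$.
\end{proof}

\section{Location of the longest gap}\label{S:loc}

The points of the min-$k$ process are a.s.\ equidistributed~\cite{MP2}. Its longest gap nevertheless settles at one place.

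\begin{Th}
Let $\Phi(v)=v^k$ with $k>k_*$. Then a.s.\ both endpoints of the longest interval converge to the same random point of the circle.
\end{Th}
\begin{proof}
Work in continuous time. Fix $\delta>0$, take $\epsilon<1$ as in Proposition~\ref{P:dust}, and let $j_0$ be large. Apply Lemma~\ref{L:iso} at the successive times $T(4^{1-j})$, $j\ge j_0$. It shows that a.s.\ the process becomes $\epsilon$-isolated at one of the levels $4^{-j}$, $j\ge j_0$. At the first such time use scaling and Proposition~\ref{P:dust}(ii). With probability at least $1-\delta$, all later longest intervals lie in a single arc of length at most $2\cdot4^{-j_0}$. Since $\delta$ and $j_0$ are arbitrary, the set of limit points of the endpoints a.s.\ has diameter $0$.
\end{proof}

\end{document}
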